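\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{KMT coupling for random walks under many linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady (KMT) type theorem for $n$ independent jumps conditioned to solve a system of up to order $n/(\log n)^9$ linear equations. A random walk bridge is the case of one equation. The system is arbitrary as long as no single jump has large leverage, and the bounds are uniform in its right side. The jumps have analytic densities with Gaussian tails and need not be log-concave. We couple any vector of linear statistics to a Gaussian vector so that the error in each direction is at most $(\log n)^6$ times the largest covariance of the vector with a single jump, up to a constant. This gives polylogarithmic couplings for walks under generic constraints, for matrices with arbitrary row and column sums, and for $d$-dimensional arrays with constant line sums, which we couple to the Brownian pillow. For walks under the worst possible constraints we find the optimal error up to logarithms.
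\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

Let $X_1,\dots,X_n$ be i.i.d.\ random variables with density $f$, and put $S_k=X_1+\dots+X_k$. If the jumps have an exponential moment, the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} couples this walk to a Brownian motion with error $O(\log n)$. The theorem was extended to vector valued jumps in \cite{Ein,Zai} and to multiparameter sums in \cite{Rio}.

Conditioned walks are harder, because the conditioning event may be very unlikely. The basic example is the {\em bridge}, obtained by fixing the value of $S_n$. Bernoulli bridges were coupled to Brownian bridges in \cite{LT,Cha}. Dimitrov and Wu \cite{DW} obtained the rate $O(\log n)$ for a broad class of continuous and integer valued jumps.

Many models are independent variables conditioned on a large number of linear equations. An $N\times N$ matrix with given margins has $n=N^2$ entries and about $2\sqrt n$ constraints. A $d$-dimensional array with given line sums has about $dn^{1-1/d}$ constraints. The dyadic construction in \cite{KMT,DW} is built on a precise local limit theorem. For $m$ constraints one would need such a theorem in dimension $m$, and none is available when $m$ is close to $n$.

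The existing work on such models has other aims. Barvinok and Hartigan \cite{BH} give conditions under which the partition function is computed by a Gaussian formula. The papers \cite{CDS,LM} compare matrices with given margins to matrices with independent entries. Lee, Deb and Mukherjee \cite{LDM} prove central limit theorems for linear statistics under a quadratic interaction at high temperature, whereas an exact constraint is an interaction of infinite strength. We know of no earlier KMT type theorem in which the number of constraints grows. In this paper we prove one that allows almost as many constraints as jumps.

We call a density {\em admissible} if it has the form
\begin{equation}\label{adm}
f(x)=\exp\big(-x^2/2+bx+\psi(x)\big),\qquad \sup_x|\psi^{(j)}(x)|\le K^j j!\ \text{ for all } j\ge1,
\end{equation}
with $b\in\R$ and $K\ge1$. The constant $K$ may be large, so $f$ can have many sharp modes. After rescaling, every bounded random variable plus an independent Gaussian of arbitrarily small variance has an admissible density.

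A system of $m$ independent equations defines an affine subspace $z+E\subset\R^n$ of codimension $m$. Let $Q$ be the orthogonal projection onto $E^\perp$. The {\em leverage} of the system is
\[
\eta=\max_{1\le i\le n}Q_{ii}.
\]
Since $\sum_iQ_{ii}=m$, we have $\eta\ge m/n$. For the bridge $\eta=1/n$. Below $X$ is the vector of jumps conditioned to lie in $z+E$, and $G$ is a Gaussian vector with the same mean and covariance as $X$. In particular $G$ solves the same equations.

\begin{theorem}\label{T1}
Let $f$ be admissible and $D\ge1$. There are positive constants $c,C,n_0$, depending only on $f$ and $D$, such that the following holds for $n\ge n_0$. Write $\Delta=\max_{k\le n}|\sum_{i\le k}(X_i-G_i)|$.
\begin{enumerate}[(a)]
\item For every $E$ with $\eta\le c(\log n)^{-9}$ and every $z$, one can couple $X$ and $G$ so that
\[
\PP\big(\Delta>C(\log n)^8(1+\sqrt{\eta n})\big)\le n^{-D}.
\]
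\item Suppose that $f$ is even, $m\le cn(\log n)^{-9}$ and $y\in\R^m$. Let the constraints be $Ax=y$, where $A$ is an $m\times n$ matrix of independent standard Gaussians. For all $A$ outside an event of probability $n^{-D}$, one can couple $X$ and $G$ so that
\[
\PP\big(\Delta>C(\log n)^8\big)\le n^{-D}.
\]
\end{enumerate}
\end{theorem}

The factor $\sqrt{\eta n}$ in (a) cannot be reduced, as we show in Section \ref{S62}.

The {\em Brownian pillow} $\mathcal B$ is the centered Gaussian field on $[0,1]^d$ with covariance $\prod_{j=1}^d(\min(s_j,t_j)-s_jt_j)$. For $d=1$ it is the Brownian bridge. For an array indexed by $\{1,\dots,N\}^d$ we set $S_{\mathbf k}=\sum_{\mathbf i\le\mathbf k}X_{\mathbf i}$, with the coordinatewise order.

\begin{theorem}\label{T2}
Let $f$ be admissible and $d,D\ge1$. There are constants $C,N_0$, depending only on $f,d,D$, such that the following holds for $N\ge N_0$.
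\begin{enumerate}[(a)]
\item Let $\mu\in\R$, and condition an i.i.d.\ array to have sum $\mu N$ along every line parallel to a coordinate axis. There are a number $v_N\le C$ and a coupling with a Brownian pillow such that
\[
\PP\Big(\max_{\mathbf k}\big|S_{\mathbf k}-\mu k_1\cdots k_d-\sqrt{v_NN^d}\,\mathcal B(\mathbf k/N)\big|>C(\log N)^{6+d}\Big)\le N^{-D}.
\]
For fixed $\mu$, the numbers $v_N$ converge to the variance of the exponential tilt of $f$ that has mean $\mu$.
\item Let $d=2$, and prescribe arbitrary compatible row and column sums. One can couple $X$ and $G$ so that
\[
\PP\Big(\max_{\mathbf k}\Big|\sum_{\mathbf i\le\mathbf k}(X_{\mathbf i}-G_{\mathbf i})\Big|>C(\log N)^9\Big)\le N^{-D}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constants do not depend on $z$, $y$, $\mu$ or the margins, however atypical these are. We have not optimized the powers of the logarithm. For a single bridge, \cite{DW} gives a sharper rate and treats compactly supported, exponential and lattice jumps, which we do not cover. We also do not treat inequality constraints, such as non-intersection of several walks.
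\end{remark}

Both results follow from Theorem \ref{Main}, our main theorem, which applies to any family of linear statistics. Its proof uses no local limit theorem. We reveal the statistics gradually through Gaussian noise and show that their conditional covariance stays close to that of a Gaussian vector. The main input is a bound on the third cumulants of a strongly interacting spin system, proved in Section \ref{S3}. That system is not log-concave. However, once the force on each spin is truncated, it becomes uniformly log-concave in suitable coordinates, and the truncation hardly changes its law. Section \ref{S4} constructs the coupling for jumps with a Gaussian component, and Section \ref{S5} removes that component. Section \ref{S6} deduces Theorems \ref{T1} and \ref{T2}.

Several of the tools come from other work. The observation process is Eldan's stochastic localization \cite{Eld}, in the form described in \cite{EM}. It was used for Gaussian couplings of independent sums by Eldan, Mikulincer and Zhai \cite{EMZ}. The covariance representation is due to Helffer and Sj\"ostrand \cite{HS}, see also \cite{NS}, and bounding its solution by a small multiple of itself is a familiar idea from homogenization \cite{GO}. The coordinates are given by the heat flow map of \cite{KM,FMS}. The reverse heat flow of Section \ref{S5} was introduced for Wigner matrices in \cite{EPRSY}.

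\section{General setup}\label{S2}

This section contains our assumptions, the main theorem, and the standard inequalities used in its proof.

\subsection{Constrained random walks}

Throughout $L=\log n$, and $n$ is larger than a constant $n_0$. The constants $c,C,n_0$ depend only on $K$ and $D$ and may change between lines. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm of a vector. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable for $p<\infty$. The standard basis is $(e_i)$.

Let $E\subset\R^n$ be a linear subspace with orthogonal projection $P=I-Q$, and let $z\in\R^n$. Given densities $f_1,\dots,f_n$, let $X$ have density proportional to $\prod_if_i(x_i)$ with respect to Lebesgue measure on $z+E$. Its covariance matrix is denoted by $\Sigma$.

\medskip
\noindent{\bf Assumption A1.} Each $f_i$ has the form \eqref{adm}. The constant $K$ is common to all of them, while $b$ and $\psi$ may depend on $i$.

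\medskip
\noindent{\bf Assumption A2.} The leverage satisfies $\eta\le c_*L^{-9}$.

\begin{theorem}\label{Main}
For all $K,D\ge1$ there are $c_*,C,n_0>0$ with the following property. Suppose that $n\ge n_0$ and that Assumptions A1 and A2 hold. Let $W$ be any real matrix with $n$ columns, and set
\[
\delta=\max_{1\le i\le n}|W\Sigma e_i|=\max_{1\le i\le n}|\Cov(WX,X_i)|.
\]
Then $X$ can be coupled with $G\sim N(\EE X,\Sigma)$ so that for every vector $a$
\begin{equation}\label{maineq}
\PP\big(|\ip{a}{W(X-G)}|>CL^6\delta|a|\big)\le n^{-D}.
\end{equation}
\end{theorem}

The bound depends neither on the number of rows of $W$ nor on the variance of $WX$. To estimate $\delta$ in examples we use the next result.

\begin{proposition}\label{PCov}
Under the assumptions of Theorem \ref{Main} the following hold.
\begin{enumerate}[(i)]
\item If $F$ is $1$-Lipschitz, then $\PP(|F(X)-\EE F(X)|>r)\le Ce^{-cr^2}$. In particular $\|\Sigma\|\le C$.
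\item There are $d_1,\dots,d_n\in[c/L,C]$ such that for every $\theta\in\R^n$ some $u\in\theta+E^\perp$ satisfies
\[
\|u-\theta\|_\infty\le CL\sqrt\eta\,|\theta|,\qquad
\max_i|(\Sigma\theta)_i-d_iu_i|\le C(L^2\sqrt\eta+n^{-10})(\|u\|_\infty+\|\theta\|_\infty).
\]
\end{enumerate}
\end{proposition}

\subsection{Significance of assumptions}

Assumption A1 is invariant under exponential tilting, and this is the source of the uniformity in $z$. If $|\xi|\le R$ and $Z$ is an independent standard Gaussian, then $\xi+Z$ has density proportional to $e^{-x^2/2+\psi(x)}$ with $\psi(x)=\log\EE e^{x\xi-\xi^2/2}$. The derivatives of $\psi$ are cumulants of variables bounded by $R$, so \eqref{adm} holds.

Some regularity is necessary if the constraints are arbitrary. Take a generic vector with zero sum whose coordinates have absolute values in $[1,2]$. The hyperplane orthogonal to it has $\eta\le4/n$, and it meets $\{-1,1\}^n$ only at $\pm(1,\dots,1)$. Thus Theorem \ref{T1}(a) is false for the simple random walk.

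Assumption A2 says that a change in one jump can be compensated by a change of the others that has small Euclidean norm. It requires no sparsity, symmetry or randomness of the equations.

\subsection{Standard inequalities}

Suppose that a probability density $e^{-H}$ on $\R^n$ satisfies $\nabla^2H\succeq I/2$. Then for $p\ge2$ and smooth integrable $F$,
\begin{equation}\label{BE}
\Var F\le\EE\ip{\nabla F}{(\nabla^2H)^{-1}\nabla F},\qquad
\|F-\EE F\|_p\le C\sqrt p\,\big\||\nabla F|\big\|_p .
\end{equation}
Moreover $\PP(|F-\EE F|\ge r)\le2e^{-r^2/4}$ if $F$ is $1$-Lipschitz. See \cite{BL,AS,BGL}.

The little Grothendieck inequality \cite{Pis} states that if $\mathcal T:\R^n\to\R^k$ is linear and $|\mathcal Tu|\le\|u\|_\infty$ for all $u$, then any finite family $u^j\in\R^n$ satisfies
\begin{equation}\label{GT}
\sum_j|\mathcal Tu^j|^2\le\frac\pi2\max_i\sum_j(u^j_i)^2 .
\end{equation}
Finally, a continuous martingale $M$ with $M_0=0$ satisfies
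\begin{equation}\label{BDG}
\|M_t\|_p\le C\sqrt p\,\|\langle M\rangle_t^{1/2}\|_p\qquad\text{for }p\ge2,
\end{equation}
see \cite{BY}. The constants in \eqref{BE} and \eqref{BDG} are absolute.

\section{Cumulant estimates}\label{S3}

Here we study independent spins reweighted by a convex quadratic interaction. The interaction may have large norm, but its rows are short.

\begin{definition}
Let $\mathcal F(K)$ be the set of smooth probability densities $\exp(-x^2/2+bx+\psi(x))$ with $b\in\R$ and $|\psi^{(j)}|\le K$ for $1\le j\le4$. This set is closed under exponential tilting.
\end{definition}

Fix $f_1,\dots,f_n\in\mathcal F(K)$, a number $\Lambda\in[1,n]$, and a symmetric matrix $B$ with $0\preceq B\preceq\Lambda I$. Put $\beta=\max_i|Be_i|$. Let $Y$ have density proportional to
\begin{equation}\label{spin}
e^{-q(y)}\prod_{i=1}^nf_i(y_i),\qquad q(y)=\tfrac12\ip{y}{By}.
\end{equation}
Let $\Sigma_Y$ be its covariance, and let $\kappa(g,h,h')$ be the joint third cumulant of $\ip gY$, $\ip hY$ and $\ip{h'}Y$. For $g\in\R^n$ define
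\[
\hat g=g-B\Sigma_Yg .
\]
One can think of $\hat g$ as the part of an external field $g$ that is not screened by the interaction.

\begin{proposition}\label{PSpin}
There is $c_0=c_0(K)>0$ such that the following hold if $\Lambda\beta L\le c_0$.
\begin{enumerate}[(i)]
\item If $F$ is $1$-Lipschitz, then $\PP(|F(Y)-\EE F(Y)|>r)\le Ce^{-cr^2}$. In particular $\|\Sigma_Y\|\le C$.
\item There are $v_i\in[0,C]$ such that $|(\Sigma_Yg)_i-v_i\hat g_i|\le C(\Lambda\beta+n^{-10})\|\hat g\|_\infty$ for all $g$ and $i$.
\item The map $g\mapsto\hat g$ is a bijection, and for all $g,h,h'$
\[
|\kappa(g,h,h')|\le C\Lambda\|\hat g\|_\infty|h||h'| .
\]
\end{enumerate}
\end{proposition}

What matters in (iii) is that $\hat g$ enters through its maximum norm. We first construct the coordinates used in the proof.

\begin{lemma}\label{LTr}
There is $C_1=C_1(K)\ge1$ such that every $f\in\mathcal F(K)$ is the image of the standard Gaussian measure $\gamma$ under a smooth map $\phi$ with $\phi'>0$ and $\phi',|\phi''|,|\phi'''|\le C_1$.
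\end{lemma}

\begin{proof}
After a translation the measure is $e^\psi\gamma$. Put
\[
\psi_t(x)=\log\int \exp\Big(\psi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\Big)\gamma(dy).
\]
Differentiation under the integral gives $|\psi_t^{(j)}|\le Ce^{-t}$ for $1\le j\le4$. The measures $e^{\psi_t}\gamma$ solve the continuity equation with velocity $-\psi_t'$. Hence the flow $\partial_t\Psi_t=-\psi_t'(\Psi_t)$, $\Psi_0(x)=x$, carries $e^\psi\gamma$ to $e^{\psi_t}\gamma$.

We have $\log\Psi_t'=-\int_0^t\psi_s''(\Psi_s)\,ds$. This identity and its first two derivatives show that $\Psi_t$ converges to a map $\Psi$ with $c\le\Psi'\le C$ and $|\Psi''|,|\Psi'''|\le C$. The map $\Psi$ carries $e^\psi\gamma$ to $\gamma$. It is smooth, being the monotone map between two smooth positive densities. Take $\phi=\Psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PSpin}] There are four steps.

\medskip
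\noindent{\bf Step 1.} We truncate the force. Let $\epsilon=1/(2C_1)$ and
\[
q_0(x)=\sup\{\ip{Bx'}{x}-q(x'):\ \|Bx'\|_\infty\le\epsilon\}.
\]
The function $q_0$ is convex and $\epsilon$-Lipschitz in each coordinate. It satisfies $q_0\le q$, with equality if $\|Bx\|_\infty\le\epsilon$.

Fix a smooth even probability density $\rho_1$ supported in $[-1,1]$. Then $\rho(x)=\prod_i\sqrt n\rho_1(\sqrt nx_i)$ is supported in the unit ball. Put $\tilde q=q_0*\rho-\int q\rho$. Since $q*\rho=q+\int q\rho$ and $\beta\le\epsilon/2$, the smooth convex function $\tilde q$ satisfies
\begin{equation}\label{qt}
\tilde q\le q,\qquad |\partial_i\tilde q|\le\epsilon,\qquad \tilde q=q\ \text{ on }\ \mathcal O=\{x:\|Bx\|_\infty<\epsilon/2\}.
\end{equation}
Its partial derivatives of orders two and three are bounded by $Cn$.

For $\bar y\in\R^n$ let $\tilde\nu$ be the probability measure with density proportional to
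\[
\exp\big(-\ip{B\bar y}{y}-\tilde q(y-\bar y)\big)\prod_if_i(y_i).
\]
Replacing $\tilde q$ by $q$ here gives \eqref{spin}, whatever the value of $\bar y$. Let $b$ be the vector of linear coefficients of the $f_i$. Integration by parts shows that the mean of $\tilde\nu$ is $b-B\bar y+r(\bar y)$, where $r$ is continuous and $\|r\|_\infty\le K+1$. By Brouwer's theorem the map $\bar y\mapsto(I+B)^{-1}(b+r(\bar y))$ has a fixed point. We fix this $\bar y$, so that $\tilde\nu$ has mean $\bar y$.

\medskip
\noindent{\bf Step 2.} We compare $\tilde\nu$ with the law of $Y$. Let $\phi_i$ be the map of Lemma \ref{LTr} for the density proportional to $f_i(x)e^{-(B\bar y)_ix}$, and write $\phi(w)=(\phi_i(w_i))_i$. Then $\tilde\nu$ is the law of $\phi(w)$, where $w$ has density proportional to $e^{-H}$ and
\[
H(w)=\tfrac12|w|^2+\tilde q(\phi(w)-\bar y).
\]
For the rest of the proof, expectations refer to $w$, and derivatives of $\tilde q$ are evaluated at $\phi(w)-\bar y$. With $\phi'=\diag(\phi_i')$, the choice of $\epsilon$ gives
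\begin{equation}\label{Hess}
\mathcal H:=\nabla^2H=I+\diag(\phi_i''\partial_i\tilde q)+\phi'(\nabla^2\tilde q)\phi'\succeq\tfrac12I+\phi'(\nabla^2\tilde q)\phi'\succeq\tfrac12I .
\end{equation}
Each coordinate of $B(\phi(w)-\bar y)$ is centered and $C_1\beta$-Lipschitz. So for small $c_0$ the event $\Omega=\{\phi(w)-\bar y\in\mathcal O\}$ satisfies
\begin{equation}\label{bad}
\PP(\Omega^c)\le2ne^{-c/\beta^2}\le e^{-1000L^2}.
\end{equation}

The law of $Y$ has density $e^{(\tilde q-q)(y-\bar y)}/\mathcal Z$ with respect to $\tilde\nu$, and \eqref{qt} gives $\PP(\Omega)\le\mathcal Z\le1$. This density is therefore at most $2$, and its $L^2(\tilde\nu)$ distance from $1$ is at most $n^{-200}$. The first fact and concentration for $w$ prove (i). By the second, covariances and third cumulants of unit linear forms under the two laws differ by at most $n^{-100}$.

Put $\lambda=1/(4C_1^2)$. On $\Omega$ we have $\mathcal H\succeq\phi'(2\lambda I+B)\phi'$. The first inequality in \eqref{BE} and the bound $\Lambda\le n$ now give
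\[
\Sigma_Y\preceq(2\lambda I+B)^{-1}+2n^{-100}I\preceq(\lambda I+B)^{-1}.
\]
Thus $\Sigma_Y^{-1}-B\succeq\lambda I$. As $\hat g=(\Sigma_Y^{-1}-B)\Sigma_Yg$, we get $|\Sigma_Yg|\le|\hat g|/\lambda$, and hence
\begin{equation}\label{inv}
|g|\le|\hat g|+\Lambda|\Sigma_Yg|\le n^2\|\hat g\|_\infty .
\end{equation}
In particular $g\mapsto\hat g$ is a bijection. By \eqref{inv}, it suffices to prove (ii) and (iii) with $(\Sigma_Yg)_i$ and $\kappa$ computed under $\tilde\nu$, keeping the same $\hat g$.

\medskip
\noindent{\bf Step 3.} We estimate the solution of the Helffer--Sj\"ostrand equation. Let $\mathcal L=-\sum_i\partial_i^2+\nabla H\cdot\nabla$ and $\mathcal P_t=e^{-t\mathcal L}$. For $h\in\R^n$ put $F_h=\ip h{\phi(w)-\bar y}$. Fix $g$ and define
\[
U=\nabla\int_0^\infty\mathcal P_tF_g\,dt,\qquad V=\phi'U,\qquad \ell=g-(\nabla^2\tilde q)V .
\]
By \eqref{Hess}, the linearized flow of the diffusion generated by $-\mathcal L$ has norm at most $e^{-t/2}$. Hence $|U|\le C|g|$. Since $H$ has bounded third derivatives, a second differentiation of the flow shows that $\nabla U$ is bounded, by a constant that may depend on $n$ and $g$. The field $U$ is smooth by elliptic regularity. Integration by parts gives
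\begin{equation}\label{HSrep}
\EE[F_gF]=\EE\ip U{\nabla F}
\end{equation}
for smooth $F$ whose gradient has polynomial growth. Taking $F=F_{e_i}$ shows that $\EE V$ is the covariance matrix of $\tilde\nu$ applied to $g$. Thus $|\EE V-\Sigma_Yg|\le n^{-100}|g|$.

Differentiating the Poisson equation gives $\mathcal LU+\mathcal HU=\phi'g$, that is,
\begin{equation}\label{eq1}
(\mathcal L+1+\phi_i''\partial_i\tilde q)U_i=\phi_i'\ell_i .
\end{equation}
Differentiating again, we find $\mathcal L\nabla U+\mathcal H\nabla U+(\nabla U)\mathcal H=\mathcal R$, where
\begin{align*}
\mathcal R={}&\diag(\phi_i''\ell_i-\phi_i'''U_i\partial_i\tilde q)-\diag(\phi_i''U_i)(\nabla^2\tilde q)\phi'\\
&-\phi'(\nabla^2\tilde q)\diag(\phi_i''U_i)-\phi'(\nabla^3\tilde q[V])\phi' .
\end{align*}
On $\Omega$ we have $\nabla^2\tilde q=B$ and $\nabla^3\tilde q=0$. Consequently
\[
\|\mathcal R\|\le C\|\ell\|_\infty+C\Lambda\|U\|_\infty+n^5|g|\mathbf 1_{\Omega^c}.
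\]
The potential in \eqref{eq1} is at least $1/2$, and $\mathcal H\succeq I/2$. The Feynman--Kac formula for the two equations therefore gives the pointwise bounds
\[
\|U\|_\infty\le C_1\int_0^\infty e^{-t/2}\mathcal P_t\|\ell\|_\infty\,dt,\qquad
\|\nabla U\|\le\int_0^\infty e^{-t}\mathcal P_t\|\mathcal R\|\,dt .
\]

Let $\mathcal N=(\EE\|\ell\|_\infty^L)^{1/L}$, which is finite, and let $2\le p\le L$. The semigroup is a contraction on $L^p$, and $\|\mathbf 1_{\Omega^c}\|_p\le n^{-1000}$ by \eqref{bad}. Since $\nabla V=\diag(\phi_i''U_i)+\phi'\nabla U$, we obtain
\begin{equation}\label{gradV}
\big\|\|\nabla V\|\big\|_p\le C\Lambda\mathcal N+n^{-50}|g| .
\end{equation}
On $\Omega$ we have $\ell-\hat g=-B(V-\EE V)+B(\Sigma_Yg-\EE V)$. The gradient of $(BV)_i$ has length at most $\beta\|\nabla V\|$. So \eqref{BE}, \eqref{bad} and \eqref{gradV} give
\begin{equation}\label{ell}
\|\ell_i-\hat g_i\|_p\le C\sqrt p\,\beta\Lambda\mathcal N+n^{-40}|g| .
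\end{equation}
Take $p=L$. The maximum over $i$ costs a factor $n^{1/L}=e$, so
\[
\mathcal N\le\|\hat g\|_\infty+C\sqrt L\,\beta\Lambda\mathcal N+en^{-40}|g| .
\]
For small $c_0$ the middle term is at most $\mathcal N/2$. Using \eqref{inv} and \eqref{gradV} we conclude that
\begin{equation}\label{closed}
\mathcal N\le3\|\hat g\|_\infty,\qquad\big\|\|\nabla V\|\big\|_2\le C\Lambda\|\hat g\|_\infty .
\end{equation}

\medskip
\noindent{\bf Step 4.} We deduce (ii) and (iii). The operator $\mathcal A_i=\mathcal L+1+\phi_i''\partial_i\tilde q$ is self-adjoint and bounded below by $1/2$. By \eqref{eq1}, $\EE V_i=\EE[\phi_i'\mathcal A_i^{-1}(\phi_i'\ell_i)]$. Set $v_i=\EE[\phi_i'\mathcal A_i^{-1}\phi_i']\in[0,2C_1^2]$. Then $|\EE V_i-v_i\hat g_i|\le C\|\ell_i-\hat g_i\|_2$, and (ii) follows from \eqref{ell}, \eqref{closed} and \eqref{inv}.

Applying \eqref{HSrep} to $F=F_hF_{h'}$ gives
\[
\EE[F_gF_hF_{h'}]=\Cov(F_h,\ip{h'}V)+\Cov(F_{h'},\ip hV).
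\]
By \eqref{BE} each term is at most $C|h||h'|\,\|\|\nabla V\|\|_2$ in absolute value. Now (iii) follows from \eqref{closed}.
\end{proof}

\section{Gaussian coupling}\label{S4}

In this section each jump is the sum of a variable with density $f_i\in\mathcal F(K)$ and an independent $N(0,\sigma^2)$ variable. We set $\Lambda=\sigma^{-2}$ and assume that
\begin{equation}\label{small}
1\le\Lambda\le n,\qquad\eta\le T:=c_1\Lambda^{-7}L^{-2},
\end{equation}
where $c_1=c_1(K,D)\in(0,1)$ is small. The conditioned vector $X$ is the second component of a pair $(Y,X)$ whose density on $\R^n\times(z+E)$ is proportional to
\begin{equation}\label{pair}
e^{-\Lambda|x-y|^2/2}\prod_if_i(y_i).
\end{equation}
We write $\Xi=\Lambda(X-Y)$.

\subsection{Reduction to a spin system}

Let $W$ be a $k\times n$ matrix with $W=WP$. For $t\ge0$ put
\[
R_t=P(I+\sigma^2tW^{\mathsf T}W)^{-1}P,\qquad B_t=\Lambda(I-R_t).
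\]
Then $0\preceq R_t\preceq P$ and $0\preceq B_t\preceq\Lambda I$.

\begin{lemma}\label{LRed}
Multiply \eqref{pair} by $\exp(\ip\xi{Wx}-t|Wx|^2/2)$, where $\xi\in\R^k$, and normalize. Under the resulting law $Y$ has a density of the form \eqref{spin}, with $B=B_t$ and with tilts of the $f_i$. The vectors $X-R_tY$ and $\Xi+B_tY$ are jointly Gaussian and independent of $Y$, and the first has covariance $\sigma^2R_t$. For $\theta\in\R^n$ and $g=R_t\theta$,
\begin{equation}\label{covs}
\Cov(X,\ip\theta X)=\Sigma_Yg+\sigma^2\hat g,\qquad\Cov(\Xi,\ip\theta X)=\hat g .
\end{equation}
\end{lemma}

\begin{proof}
Complete the square in $x\in z+E$. Given $Y=y$, the vector $X$ is Gaussian with covariance $\sigma^2R_t$ and mean $R_ty$ plus a constant. Integrating over $x$ leaves $\exp(-\ip y{B_ty}/2)$ times the exponential of an affine function of $y$. Also $\Xi+B_tY=\Lambda(X-R_tY)$.

It follows that $\Cov(Y,\ip\theta X)=\Sigma_Yg$ and $\Cov(X,\ip\theta X)=R_t\Sigma_Yg+\sigma^2g$. Substituting $R_t=I-\sigma^2B_t$ gives \eqref{covs}.
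\end{proof}

\begin{lemma}\label{LZero}
Under \eqref{small}, the vector $X$ satisfies the conclusion of Proposition \ref{PCov}(i), and $\sigma^2P\preceq\Sigma\preceq CP$. There are numbers $d_i\in[\sigma^2,C]$ and vectors $x^i\in E$ with $|x^i-e_i|\le C\Lambda\sqrt\eta$ such that the following holds. For every $\theta$, the vector $u=\Cov(\Xi,\ip\theta X)$ lies in $\theta+E^\perp$, has coordinates $u_i=\ip\theta{x^i}$, and satisfies
\begin{equation}\label{zero}
\max_i|(\Sigma\theta)_i-d_iu_i|\le C(\Lambda^2\sqrt\eta+n^{-10})\|u\|_\infty,\qquad\|u\|_\infty\le2\Lambda\|\Sigma\theta\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{LRed} with $t=0$ and $\xi=0$. Then $B_0=\Lambda Q$ and $\beta=\Lambda\sqrt\eta$, so Proposition \ref{PSpin} applies. The vector $X$ is $PY$ plus an independent Gaussian with covariance $\sigma^2P$, which gives the first two claims.

We have $u=P\theta-\Lambda Q\Sigma_YP\theta\in\theta+E^\perp$. Thus $u_i=\ip\theta{x^i}$ with $x^i=Pe_i-\Lambda P\Sigma_YQe_i$, and $|x^i-e_i|\le C\Lambda|Qe_i|\le C\Lambda\sqrt\eta$.

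The first bound in \eqref{zero} follows from \eqref{covs} and Proposition \ref{PSpin}(ii), with $d_i=v_i+\sigma^2$. By \eqref{small} its right side is at most $\sigma^2\|u\|_\infty/2$, and this gives the second bound.
\end{proof}

\subsection{Construction of the coupling}

The next lemma is a variant of an inequality of Pinelis \cite{Pin}.

\begin{lemma}\label{LMart}
Let $\omega$ be a Brownian motion in $\R^k$, and let $dx_t=M_t\,d\omega_t-\Gamma_tx_t\,dt$, where $x_0$ is deterministic and $M_t,\Gamma_t$ are adapted matrices. Suppose that $\Gamma_t\succeq0$ and $\int_0^\infty\|M_t\|_{HS}^2dt\le v$ almost surely. Then
\[
\PP\Big(\sup_t|x_t|\ge|x_0|+r\Big)\le2e^{-r^2/(2v)} .
\]
\end{lemma}

\begin{proof}
The Hessian of $\cosh(\lambda|x|)$ is at most $\lambda^2\cosh(\lambda|x|)I$, and its gradient is a nonnegative multiple of $x$. By It\^o's formula, $\cosh(\lambda|x_t|)\exp(-\frac{\lambda^2}2\int_0^t\|M_s\|_{HS}^2ds)$ is a nonnegative local supermartingale. The maximal inequality bounds the probability by $2e^{\lambda^2v/2-\lambda r}$. Take $\lambda=r/v$.
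\end{proof}

\begin{theorem}\label{TG}
Under \eqref{small}, the conclusion of Theorem \ref{Main} holds with $C\Lambda^4L^2$ in place of $CL^6$.
\end{theorem}

\begin{proof}
Since $X-G\in E$, we may replace $W$ by $WP$. If $\delta=0$, then $W=0$ by Lemma \ref{LZero}. So we may assume that $\delta=1$ and $|a|=1$.

\medskip
\noindent{\bf Step 1.} We introduce the observations. Let $\omega$ be a Brownian motion in $\R^k$ independent of $(Y,X)$, and put $\xi_t=tWX+\omega_t$. A subscript $t$ on $\EE$, $\Cov$ or $\kappa$ denotes conditioning on $(\xi_s)_{s\le t}$. By Bayes' formula, the conditional law of $(Y,X)$ is that of Lemma \ref{LRed} with $\xi=\xi_t$.

The innovation $\hat\omega_t=\xi_t-\int_0^t\EE_s[WX]\,ds$ is a Brownian motion in the filtration of $\xi$. For polynomials $F$ in $(Y,X)$ the filtering equation reads $d\EE_tF=\ip{\Cov_t(WX,F)}{d\hat\omega_t}$, see \cite[Chapters 7 and 8]{LS}. Define
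\[
\Gamma_t=\Cov_t(WX),\qquad u^i_t=\Cov_t(WX,\Xi_i)\in\R^k .
\]
For $h\in\R^n$ let $M_t(h)$ be the symmetric $k\times k$ matrix given by
\[
\ip{a'}{M_t(h)a''}=\kappa_t(R_tW^{\mathsf T}a',R_tW^{\mathsf T}a'',h).
\]
The independent Gaussian vectors in Lemma \ref{LRed} do not contribute to third cumulants. It\^o's formula therefore gives, for fixed $a'$,
\begin{equation}\label{sde}
du^i_t=-M_t(B_te_i)\,d\hat\omega_t-\Gamma_tu^i_t\,dt,\qquad
d\Gamma_ta'=M_t(R_tW^{\mathsf T}a')\,d\hat\omega_t-\Gamma_t^2a'\,dt .
\end{equation}

If $X$ were Gaussian, $\Gamma_t$ would equal $\bar\Gamma_t=\Gamma_0(I+t\Gamma_0)^{-1}$, which solves $\bar\Gamma_t'=-\bar\Gamma_t^2$. Write $\gamma_t=\|\bar\Gamma_t\|$. From $\Sigma\succeq\sigma^2P$ we get $\|\Gamma_0\|\le\Lambda\|W\Sigma\|^2\le n^2$. Therefore
\begin{equation}\label{gam}
t\gamma_t\le1,\qquad\int_0^T\gamma_t\,dt\le\log(1+n^2)\le3L .
\end{equation}
We also have $\sigma^2WW^{\mathsf T}\preceq\Gamma_0$. Since $x/(1+tx)$ is operator monotone and $R_t^2\preceq R_t$,
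\begin{equation}\label{RW}
WR_t^2W^{\mathsf T}\preceq WR_tW^{\mathsf T}=WW^{\mathsf T}(I+\sigma^2tWW^{\mathsf T})^{-1}\preceq\Lambda\bar\Gamma_t .
\end{equation}

\medskip
\noindent{\bf Step 2.} We bound $M_t$. Lemma \ref{LZero}, applied to $\theta=W^{\mathsf T}a'$ for all unit vectors $a'$, shows that $u^i_0=Wx^i$ and $|u^i_0|\le2\Lambda$. Using $x^i$ as a test vector, we find
\[
1-(R_t)_{ii}=\min_{x\in E}\big(|x-e_i|^2+\sigma^2t|Wx|^2\big)\le C\Lambda^2\eta+4\Lambda t .
\]
It follows that
\begin{equation}\label{betat}
|B_te_i|^2\le\Lambda^2(1-(R_t)_{ii})\le C\Lambda^4(\eta+t).
\end{equation}
By \eqref{small}, Proposition \ref{PSpin} thus applies to the conditional law of $Y$ for every $t\le T$ and every value of $\xi_t$.

Let $\tau$ be the minimum of $T$ and the first time at which $\max_i|u^i_t|=4\Lambda$. Fix $t\le\tau$ and $h\in\R^n$. Consider the linear map that sends $\hat g\in\R^n$ to the vector of $\R^k$ representing $a'\mapsto\kappa_t(g,R_tW^{\mathsf T}a',h)$. By Proposition \ref{PSpin}(iii) and \eqref{RW}, its norm from $\|\cdot\|_\infty$ to $|\cdot|$ is at most $C\Lambda|h|\sqrt{\Lambda\gamma_t}$.

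Apply \eqref{GT} to the vectors $\hat g^j$, where $g^1,\dots,g^k$ are the columns of $R_tW^{\mathsf T}$. By \eqref{covs} we have $\sum_j(\hat g^j_i)^2=|u^i_t|^2\le16\Lambda^2$. Hence
\begin{equation}\label{HSb}
\|M_t(h)\|_{HS}^2\le C\Lambda^5\gamma_t|h|^2\qquad\text{for }t\le\tau .
\end{equation}

\medskip
\noindent{\bf Step 3.} We show that $\tau=T$ with high probability. By \eqref{HSb}, \eqref{betat}, \eqref{gam} and \eqref{small},
\[
\int_0^\tau\|M_t(B_te_i)\|_{HS}^2dt\le C\Lambda^9(\eta L+T)\le Cc_1\Lambda^2/L ,
\]
where $C$ does not depend on $c_1$. If $\tau<T$, then some $|u^i_t|$ has increased by at least $2\Lambda$. We apply Lemma \ref{LMart} to the stopped processes $u^i$ and fix $c_1$ so small that
\begin{equation}\label{tau}
\PP(\tau<T)\le2ne^{-L/(Cc_1)}\le n^{-D-1}.
\end{equation}

\medskip
\noindent{\bf Step 4.} We estimate $J_t=\Gamma_t-\bar\Gamma_t$. Fix $t\le T$, and for $s\le t$ put $a_s=(I+s\Gamma_0)(I+t\Gamma_0)^{-1}a$. Then $a_t=a$, $\partial_sa_s=\bar\Gamma_sa_s$ and $\ip{a_s}{\bar\Gamma_sa_s}\le\gamma_t$. By \eqref{sde},
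\[
d(J_sa_s)=M_s(R_sW^{\mathsf T}a_s)\,d\hat\omega_s+(-\Gamma_s^2+\bar\Gamma_s^2+J_s\bar\Gamma_s)a_s\,ds .
\]
The drift equals $-\Gamma_sJ_sa_s$, and $J_0=0$. Moreover \eqref{HSb}, \eqref{RW} and \eqref{gam} give
\[
\int_0^{t\wedge\tau}\|M_s(R_sW^{\mathsf T}a_s)\|_{HS}^2\,ds\le C\Lambda^6L\gamma_t .
\]
Lemma \ref{LMart} now yields $\big\||J_ta|\mathbf 1_{t\le\tau}\big\|_p^2\le Cp\Lambda^6L\gamma_t$ for $p\ge2$. By \eqref{BDG}, Minkowski's inequality and \eqref{gam},
\begin{equation}\label{err}
\Big\|\int_0^\tau\ip{J_ta}{d\hat\omega_t}\Big\|_p\le C\sqrt p\,\Big(\int_0^Tp\Lambda^6L\gamma_t\,dt\Big)^{1/2}\le Cp\Lambda^3L .
\end{equation}

\medskip
\noindent{\bf Step 5.} We define the coupling. Let $\zeta$ be an independent standard Gaussian vector in $\R^k$, and put
\[
G'=\EE[WX]+\int_0^T\bar\Gamma_t\,d\hat\omega_t+\bar\Gamma_T^{1/2}\zeta .
\]
This vector is Gaussian with covariance $\int_0^T\bar\Gamma_t^2dt+\bar\Gamma_T=\Gamma_0$, so it has the law of $WG$. Sample $G$ from its conditional law given $WG=G'$. The construction does not involve $a$.

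Since $\EE_T[WX]=\EE[WX]+\int_0^T\Gamma_t\,d\hat\omega_t$, we have
\[
\ip a{W(X-G)}=\int_0^T\ip{J_ta}{d\hat\omega_t}+\ip a{WX-\EE_T[WX]}-\ip a{\bar\Gamma_T^{1/2}\zeta}.
\]
By \eqref{tau}, and by \eqref{err} with $p=(D+1)L$, the first term is at most $C\Lambda^3L^2$ in absolute value outside an event of probability $2n^{-D-1}$.

Given the observations, the second term is $\ip{R_TW^{\mathsf T}a}{Y-\EE_TY}$ plus a centered Gaussian. By \eqref{RW}, this Gaussian has variance at most $1/T$, and $|R_TW^{\mathsf T}a|^2\le\Lambda/T$. The third term is a centered Gaussian with variance at most $1/T$. By Proposition \ref{PSpin}(i), these two terms contribute at most $C\sqrt{\Lambda L/T}\le C\Lambda^4L^2$ outside an event of probability $n^{-D-1}$. This proves the theorem.
\end{proof}

\section{Strong coupling}\label{S5}

We now prove Theorem \ref{Main} and Proposition \ref{PCov}. We approximate an admissible density by one that has a Gaussian component. The error is small in ratio, uniformly on $\R$, and so it remains small after any conditioning.

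\begin{lemma}\label{LHeat}
There are $K'=K'(K)$ and $s\in[c/L,C/L]$, depending only on $K,D,n$, with the following property. For every $f$ of the form \eqref{adm} there is a density $\tilde f$ such that
\begin{enumerate}[(i)]
\item $|\tilde f/f-1|\le n^{-D-20}$ on $\R$;
\item if $\tilde X$ has density $\tilde f$, then $\sqrt{1+s}\,\tilde X$ is distributed as the sum of a variable with density in $\mathcal F(K')$ and an independent $N(0,s)$ variable.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{adm}, $\psi$ extends analytically to a strip, and $|\psi(x+\zeta)-\psi(x)|\le1$ for real $x$ and complex $|\zeta|\le1/(2K)$. So $F=e^\psi$ satisfies $|F^{(j)}|\le e(2K)^jj!\,F$ by Cauchy's estimates.

Let $r=\lceil(D+21)L\rceil$ and $s=\epsilon_0/(4K^2r)$, where $\epsilon_0=\epsilon_0(K)\le1/e$ is small. Put
\[
F_t=\sum_{j=0}^{r-1}\frac{(-t/2)^j}{j!}F^{(2j)} .
\]
Using $(2j)!/j!\le(2r)^j$ for $j\le r$, we find for $0\le l\le4$ that
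\[
|F_s^{(l)}-F^{(l)}|\le e(2K)^4F\sum_{j\ge1}(2j+4)^4\epsilon_0^j\le F/2 .
\]
Hence $F_s\ge F/2$, and the first four derivatives of $\log F_s$ are bounded in terms of $K$.

Let $\mathcal Q_t$ denote convolution with $N(0,t)$. Then
\[
\partial_t(\mathcal Q_tF_t)=\frac{(-t/2)^{r-1}}{2(r-1)!}\,\mathcal Q_tF^{(2r)} .
\]
Since $\psi$ is $K$-Lipschitz, $\mathcal Q_tF\le CF$ for $t\le1$. Integrating over $[0,s]$ gives
\[
|\mathcal Q_sF_s-F|\le C\frac{(s/2)^r}{r!}(2K)^{2r}(2r)!\,F\le C\epsilon_0^rF .
\]
Thus the density $\tilde f$ proportional to $e^{-x^2/2+bx}\mathcal Q_sF_s(x)$ satisfies (i).

Write out the convolution and complete the square in $x$. This exhibits $\tilde f$ as a mixture of the laws $N\big(\frac{y+sb}{1+s},\frac s{1+s}\big)$, in which $y$ has density proportional to
\[
F_s(y)\exp\Big(-\frac{y^2}{2(1+s)}+\frac{by}{1+s}\Big).
\]
The variable $(y+sb)/\sqrt{1+s}$ then has a density in $\mathcal F(K')$, which proves (ii).
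\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Proposition \ref{PCov}]
Define $\tilde X$ in the same way as $X$, using the densities $\tilde f_i$, and let $\tilde\Sigma$ be its covariance. The results of Section \ref{S4} apply to $\sqrt{1+s}\,\tilde X$, with $K'$ and $D+1$ in place of $K$ and $D$ and with $\Lambda=1/s$. Indeed $\Lambda$ is of order $L$, so \eqref{small} follows from Assumption A2 when $c_*$ is small.

The ratio of the densities of $X$ and $\tilde X$ on $z+E$ is within $n^{-D-16}$ of $1$. Hence we can couple them so that $\PP(X\ne\tilde X)\le n^{-D-16}$. Since $\|\tilde\Sigma\|\le C$, the same ratio bound gives
\begin{equation}\label{close}
|\EE X-\EE\tilde X|\le n^{-14},\qquad\|\Sigma-\tilde\Sigma\|\le n^{-14}.
\end{equation}
Proposition \ref{PCov} follows from Lemma \ref{LZero}, the ratio bound and \eqref{close}.

Both covariance matrices vanish on $E^\perp$, so Lemma \ref{LZero} and \eqref{close} give $\Sigma\succeq sP/4$. Therefore $\|WP\|\le CL\|W\Sigma\|\le n\delta$, and then $\max_i|W\tilde\Sigma e_i|\le2\delta$. Theorem \ref{TG} couples $\tilde X$ to $\tilde G=\EE\tilde X+\tilde\Sigma^{1/2}\zeta$, where $\zeta$ is standard Gaussian in $\R^n$. For each $a$ the error is at most $CL^6\delta|a|$ outside an event of probability $n^{-D-1}$.

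Put $G=\EE X+\Sigma^{1/2}\zeta$. Then $G-\tilde G\in E$, and $\|\Sigma^{1/2}-\tilde\Sigma^{1/2}\|\le\|\Sigma-\tilde\Sigma\|^{1/2}\le n^{-7}$. So $|W(G-\tilde G)|\le\delta$ unless $|\zeta|>n^5$, an event of probability less than $n^{-D-1}$. Gluing the three couplings proves \eqref{maineq}.
\end{proof}

\section{Examples}\label{S6}

We apply Theorem \ref{Main} to partial sums, with $D+1$ in place of $D$ so that a union bound over all $n$ sums is available. Constants may now also depend on $d$.

Let $n=N^d$. Take the rows of $W$ to be the indicators of all products of dyadic intervals contained in $\{1,\dots,N\}^d$. Each point lies in at most $(1+\log_2N)^d$ of these boxes. Each set $\{\mathbf i\le\mathbf k\}$ is a disjoint union of at most that many of them. Hence
\begin{equation}\label{dyad}
|We_{\mathbf i}|\le CL^{d/2},\qquad \sum_{\mathbf i\le\mathbf k}x_{\mathbf i}=\ip{a_{\mathbf k}}{Wx}\ \text{ with }\ |a_{\mathbf k}|\le CL^{d/2}.
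\end{equation}
All partial sums can therefore be coupled at once with error $CL^{6+d/2}\delta$, and only $\delta$ remains to be estimated.

\subsection{Examples: random walks}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $d=1$. Dyadic intervals of equal length are disjoint, so $\|W\|^2\le2n$. Proposition \ref{PCov}(ii) gives $\|\Sigma\theta\|_\infty\le C(\|\theta\|_\infty+L\sqrt\eta|\theta|)$. Taking $\theta=W^{\mathsf T}a$ with $|a|=1$, we obtain $\delta\le C(\sqrt L+L\sqrt{\eta n})$. This proves (a).

In (b), each $Q_{ii}$ has the law of $(\zeta_1^2+\dots+\zeta_m^2)/|\zeta|^2$, where $\zeta$ is standard Gaussian in $\R^n$. So $\eta\le C(m+L)/n$ outside an event of probability $n^{-D-1}$, and Assumption A2 then holds.

Fix such a matrix $A$, and multiply its columns by independent uniform signs $\varepsilon_j$. This operation preserves both $\eta$ and the Gaussian law of the matrix. Since $f$ is even, it replaces $\Sigma_{ij}$ by $\varepsilon_i\varepsilon_j\Sigma_{ij}$. For the new matrix we thus have $\delta=\max_i|\sum_j\varepsilon_j\Sigma_{ij}We_j|$. By Proposition \ref{PCov}(i) and \eqref{dyad}, $\sum_j\Sigma_{ij}^2|We_j|^2\le CL$. For vectors $h_j$ in a Euclidean space one has
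\[
\PP\Big(\Big|\sum_j\varepsilon_jh_j\Big|>r\Big)\le2\exp\Big(-\frac{r^2}{2\sum_j|h_j|^2}\Big),
\]
see \cite{Pin}. Hence $\delta\le CL$ outside an event of probability $n^{-D-1}$, which proves (b).
\end{proof}

\subsection{Sharpness of Theorem \ref{T1}(a)}\label{S62}

Let $f$ be admissible, centered and not Gaussian. Choose $r=r_n$ with $1\le r=o(\sqrt n)$, and impose the single constraint
\[
X_2+\dots+X_n=rX_1 .
\]
Its leverage is $\eta=r^2/(r^2+n-1)$, so $r\sim\sqrt{\eta n}$. The conditional density of $X_1$ is proportional to $f(x)f^{*(n-1)}(rx)$. By the local central limit theorem it converges to $f$ in $L^1$. The law of $X_1$ therefore stays a positive Prokhorov distance away from all Gaussian laws.

Since $S_n=(1+r)X_1$, every coupling with a Gaussian vector has $\Delta\ge c\sqrt{\eta n}$ with probability at least $c$, for some $c=c(f)>0$ and all large $n$. So Theorem \ref{T1}(a) is optimal up to its logarithmic factor throughout its range of $\eta$.

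\subsection{Examples: arrays with given line sums}

Now $E$ is the space of arrays whose line sums all vanish. Thus $P=P_1^{\otimes d}$, where $P_1$ projects $\R^N$ onto the vectors with zero sum. The leverage is $1-(1-1/N)^d\le d/N$, so Assumption A2 holds for large $N$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
The law of $X$ is invariant under permutations of the values of each of the $d$ indices. Hence $\EE X_{\mathbf i}=\mu$, and $\Sigma_{\mathbf i\mathbf j}$ depends only on which coordinates of $\mathbf i$ and $\mathbf j$ agree. So $\Sigma$ is a linear combination of tensor products of $P_1$ and $I-P_1$. As $\Sigma=P\Sigma P$, it follows that $\Sigma=v_NP$, and $v_N\le C$ by Proposition \ref{PCov}(i).

The partial sums of $G$ thus have covariance $v_N\prod_j(\min(k_j,k_j')-k_jk_j'/N)$. After centering they can be realized as $\sqrt{v_NN^d}\,\mathcal B(\mathbf k/N)$. The absolute row sums of $P$ are at most $2^d$, so \eqref{dyad} gives $\delta\le CL^{d/2}$. This proves the coupling bound.

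It remains to find the limit of $v_N$. Fix an index, which we call $1$, and put $h=Pe_1/P_{11}\in E$. Then $h_1=1$, $\sum_{j\ne1}h_j=-1$ and $\sum_{j\ne1}h_j^2=1/P_{11}-1=O(1/N)$. The function $\varphi=-f'/f$ is Lipschitz. Integration by parts in the direction $h$ gives, for smooth compactly supported $\chi$,
\[
\EE\chi'(X_1)=\EE\Big[\chi(X_1)\Big(\varphi(X_1)+\sum_{j\ne1}h_j\varphi(X_j)\Big)\Big].
\]
The last sum has mean $-\lambda_N$, where $\lambda_N=\EE\varphi(X_1)$ is bounded in $N$. Its variance is $O(1/N)$ by Proposition \ref{PCov}(i).

Along any subsequence on which $\lambda_N\to\lambda$ and the law of $X_1$ converges, the limit law satisfies $\EE\chi'=\EE[\chi(\varphi-\lambda)]$ for all $\chi$. Its density is therefore proportional to $e^{\lambda x}f(x)$. Moments converge by Proposition \ref{PCov}(i), so this tilt has mean $\mu$, which determines $\lambda$. Consequently $v_N=\Var(X_1)/P_{11}$ converges to the variance of this tilt.
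\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Given a matrix $\theta$, take $u$ and $d_{ij}$ from Proposition \ref{PCov}(ii), and write $(\Sigma\theta)_{ij}=d_{ij}u_{ij}+r_{ij}$. Since $u-\theta\in E^\perp$, we have $u_{ij}=\theta_{ij}+\alpha_i-\alpha'_j$ for some $\alpha,\alpha'\in\R^N$. Put $M=\|\theta\|_\infty+L\|r\|_\infty$.

The row sums of $\Sigma\theta$ vanish, so
\[
\Big|\alpha_i-\sum_j\pi_{ij}\alpha'_j\Big|\le CM,\qquad\text{where }\ \pi_{ij}=\frac{d_{ij}}{\sum_ld_{il}}\ge\frac c{LN}.
\]
In the same way each $\alpha'_j$ is within $CM$ of a convex combination of the $\alpha_i$. Writing $\osc$ for the maximum minus the minimum, we get
\[
\osc\alpha\le(1-c/L)\osc\alpha'+CM,\qquad\osc\alpha'\le\osc\alpha+CM .
\]
Hence $\osc\alpha'\le CLM$, and so $\|u\|_\infty\le CLM$. The bound on $r$ in Proposition \ref{PCov}(ii) turns this into
\[
\|u\|_\infty\le CL\|\theta\|_\infty+CL^4N^{-1/2}\|u\|_\infty .
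\]
For large $N$ we conclude that $\|u\|_\infty\le CL\|\theta\|_\infty$, and then $\|\Sigma\theta\|_\infty\le CL\|\theta\|_\infty$. Thus the absolute row sums of $\Sigma$ are at most $CL$. By \eqref{dyad} we have $\delta\le CL^2$, and the coupling error is at most $CL^9$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} S. Aida and D. Stroock, {\em Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. 1 (1994).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BY} M. Barlow and M. Yor, {\em Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times}, J. Funct. Anal. 49 (1982).
\bibitem{BH} A. Barvinok and J. Hartigan, {\em Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes}, Adv. Appl. Math. 45 (2010).
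\bibitem{BL} H. Brascamp and E. Lieb, {\em On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
\bibitem{Cha} S. Chatterjee, {\em A new approach to strong embeddings}, Probab. Theory Related Fields 152 (2012).
\bibitem{CDS} S. Chatterjee, P. Diaconis and A. Sly, {\em Properties of uniform doubly stochastic matrices}, arXiv:1010.6136.
\bibitem{DW} E. Dimitrov and X. Wu, {\em KMT coupling for random walk bridges}, Probab. Theory Related Fields 179 (2021).
\bibitem{Ein} U. Einmahl, {\em Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case}, J. Multivariate Anal. 28 (1989).
\bibitem{EM} A. El Alaoui and A. Montanari, {\em An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory 68 (2022).
\bibitem{Eld} R. Eldan, {\em Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).
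\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, {\em The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. 48 (2020).
\bibitem{EPRSY} L. Erd\H{o}s, S. P\'ech\'e, J. Ram\'irez, B. Schlein and H.-T. Yau, {\em Bulk universality for Wigner matrices}, Comm. Pure Appl. Math. 63 (2010).
\bibitem{FMS} M. Fathi, D. Mikulincer and Y. Shenfeld, {\em Transportation onto log-Lipschitz perturbations}, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{GO} A. Gloria and F. Otto, {\em An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, {\em On the correlation for Kac-like models in the convex case}, J. Stat. Phys. 74 (1994).
\bibitem{KM} Y.-H. Kim and E. Milman, {\em A generalization of Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann. 354 (2012).
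\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, {\em An approximation of partial sums of independent RV's, and the sample DF, I and II}, Z. Wahrsch. Verw. Gebiete 32 (1975) and 34 (1976).
\bibitem{LT} G. Lawler and J. Trujillo Ferreras, {\em Random walk loop soup}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{LDM} S. Lee, N. Deb and S. Mukherjee, {\em Fluctuations in random field Ising models}, arXiv:2503.21152.
\bibitem{LS} R. Liptser and A. Shiryaev, {\em Statistics of random processes I}, second edition, Springer, 2001.
\bibitem{LM} H. Lyu and S. Mukherjee, {\em Large random matrices with given margins}, arXiv:2407.14942.
\bibitem{NS} A. Naddaf and T. Spencer, {\em On homogenization and scaling limit of some gradient perturbations of a massless free field}, Comm. Math. Phys. 183 (1997).
\bibitem{Pin} I. Pinelis, {\em Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994).
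\bibitem{Pis} G. Pisier, {\em Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012).
\bibitem{Rio} E. Rio, {\em Strong approximation for set-indexed partial sum processes via KMT constructions I}, Ann. Probab. 21 (1993).
\bibitem{Zai} A. Zaitsev, {\em Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Stat. 2 (1998).
\end{thebibliography}

\end{document}
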